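\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\LARGE\bf Convergence and non-convergence to equilibrium\\[0.5ex]
for the Kobayashi--Warren--Carter system\\[0.5ex]
with Dirichlet boundary data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
Moll, Shirakawa and Watanabe proved that the $\omega$-limit set of an energy-dissipative solution to the Dirichlet problem for the Kobayashi--Warren--Carter system is a compact set of steady states. We determine whether this set must be a single point. In one dimension it is: if the potential is strictly convex, then every energy-dissipative solution converges, for all admissible initial and boundary data. In every dimension $N\ge2$ it need not be: we construct a smooth domain, a Lipschitz boundary datum and a solution whose $\omega$-limit set is an arc. Both results apply to the standard polynomial coefficients of the model.

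\section*{Introduction}

Fix a dimension $N\ge1$ and a bounded smooth domain $\Omega\subset\R^N$, with boundary $\Gamma$ and outer normal $n_\Gamma$. We are concerned with the large-time behavior of the system
\[
\mathrm{(S)}\qquad
\begin{cases}
\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0&\text{in }(0,\infty)\times\Omega,\\[0.5ex]
\alpha_0(\eta)\theta_t-\operatorname{div}\Bigl(\alpha(\eta)\dfrac{D\theta}{|D\theta|}\Bigr)=0&\text{in }(0,\infty)\times\Omega,\\[1ex]
\nabla\eta\cdot n_\Gamma+\alpha'(\eta)|\theta-\gamma|=0,\quad\theta=\gamma&\text{on }(0,\infty)\times\Gamma,\\[0.5ex]
\eta(0)=\eta_0,\quad\theta(0)=\theta_0&\text{in }\Omega.
\end{cases}
\]
It comes from the grain boundary model of Kobayashi, Warren and Carter \cite{KWC}, in which $\theta$ is the angle of the crystal lattice and $\eta$ measures its order. With a primitive $G\ge0$ of $g$, it is a gradient flow of
\[
\F_\gamma(\eta,\theta):=\int_\Omega\Bigl(\frac12|\nabla\eta|^2+G(\eta)\Bigr)dx+\int_\Omega\alpha(\eta)\,d|D\theta|+\int_\Gamma\alpha(\eta)|\theta-\gamma|,
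\]
where the last integral is the usual relaxation of the Dirichlet condition \cite{ABCM}. The standard coefficients are
\begin{equation}\label{std}
\alpha_0(\eta)=\alpha(\eta)=\tfrac12\eta^2+\delta_0\quad(\delta_0>0),\qquad g(\eta)=\eta-1.
\end{equation}

Existence and large-time behavior under Neumann conditions were treated in \cite{MS,MSW17}. For (S), Moll, Shirakawa and Watanabe \cite{MSW} constructed energy-dissipative solutions and showed that their $\omega$-limit points are steady states. Later work includes dynamic boundary conditions \cite{NS}, well-posedness with an additional diffusion in $\theta$ \cite{MzS}, and an explicit analysis of a one-dimensional problem with one fixed jump \cite{GKKOSU}. To our knowledge, the subsequential result of \cite{MSW} is still the best one for general solutions of (S). It leaves much room, since already for $N=1$ the steady states form an infinite-dimensional family \cite[Section 7.1]{MSW}. Also, $\F_\gamma$ is not differentiable, so the \L ojasiewicz--Simon theory \cite{Simon} does not apply directly. This leads to two issues:
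\begin{description}
\item[issue $\sharp1$)] does every energy-dissipative solution converge as $t\to\infty$ when $N=1$?
\item[issue $\sharp2$)] does it when $N\ge2$, at least for the analytic coefficients \eqref{std}?
\end{description}
Our answers are:
\begin{description}
\item[(Main Theorem 1)] yes for $N=1$, whenever $G$ is strictly convex on $[0,1]$;
\item[(Main Theorem 2)] no for every $N\ge2$, for each member of a class of coefficients containing \eqref{std}.
\end{description}
The first rests on a family of almost monotone functionals, which force all $\omega$-limit points to have the same grains. The second rests on two auxiliary results:
\begin{description}
\item[(Theorem 1)] a symmetric steady state with three grains that do not break under small perturbations;
\item[(Theorem 2)] a change of its boundary datum that gives the energy, as a function of the three angles, an infinitely winding valley.
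\end{description}

There is a similar dichotomy for scalar semilinear heat equations: see Zelenyak \cite{Z} and Matano \cite{Mat} for $N=1$, and Pol\'a\v cik and Rybakowski \cite{PR} for non-convergence in the plane. There, however, analytic nonlinearities give convergence. The idea of a winding valley is that of the finite-dimensional example of Palis and de Melo \cite{PdM}. We also use a shooting argument in the manner of Wa\.zewski \cite{Waz}, and the familiar calibration method for piecewise constant solutions of total variation flows (cf.\ \cite{ABCM,GKKOSU}).

Section 1 fixes notation. The Main Theorems are stated in Section 2, and Theorems 1 and 2 in Section 3. After the lemmas of Section 4, the Theorems are proved in Section 5 and the Main Theorems in Section 6.

\section{Preliminaries}

\noindent\underline{\textit{Notations.}}
The norm of a Banach space $Y$ is $|\cdot|_Y$, and $[r]^+:=\max\{r,0\}$. Integrals over hypersurfaces are taken with respect to $\mathcal H^{N-1}$. For a function $k$ on a hypersurface $S\subset\overline\Omega$, we write $k\delta_S$ for the functional $w\mapsto\int_Skw$. In equations containing $\delta_S$, the operator $-\Delta$ is the weak Neumann Laplacian. For $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$, identified with its precise representative, and $v\in BV(\Omega)$, we set
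\[
\Phi_\gamma(\beta;v):=\int_\Omega\beta\,d|Dv|+\int_\Gamma\beta|v-\gamma|.
\]
All weights $\beta$ in our proofs are continuous.

\medskip
\noindent\underline{\textit{Standard facts.}}
Let $U$ be a bounded smooth domain.
\begin{description}
\item[(Fact 1)] (cf.\ \cite[Chapter 3]{Tro}) For $1<q<\infty$, the operator $-\Delta+1$ is an isomorphism from $W^{1,q}(U)$ onto $W^{1,q'}(U)^*$, and its inverse maps $L^q(U)$ boundedly into $W^{2,q}(U)$.
\item[(Fact 2)] (cf.\ \cite[Chapter 3]{AFP}) For $w\in BV(U)$ there are $w_n\in C^\infty(\overline U)$ such that $w_n\to w$ in $L^1(U)$ and in $L^1(\partial U)$, and $\int_U\beta|\nabla w_n|\,dx\to\int_U\beta\,d|Dw|$ for all $\beta\in C(\overline U)$.
\item[(Fact 3)] If $0\le B\in C^1(\R)$ and $B''\in L^\infty(\R)$, then $|B'|^2\le2|B''|_{L^\infty}B$, by Taylor's formula.
\end{description}

\section{Main Theorems}

The basic assumptions are those of \cite{MSW}.
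\begin{description}
\item[(A1)] $g\in W^{1,\infty}_{\rm loc}(\R)$ and $g(0)\le0\le g(1)$.
\item[(A2)] $\alpha_0\in W^{1,\infty}_{\rm loc}(\R)$, $\alpha\in C^2(\R)$ is convex, $\alpha'(0)=0$, and $\alpha_0,\alpha\ge\delta_\alpha>0$.
\item[(A3)] $\gamma\in H^1(\Gamma)\cap L^\infty(\Gamma)$, and $[\eta_0,\theta_0]\in D_0:=\{[\eta,\theta]:0\le\eta\le1,\ |\theta|\le|\gamma|_{L^\infty(\Gamma)}\}$.
\end{description}
We shall add one of the following conditions. Under either, $\eta_*$ denotes the zero of $g$ in $[0,1]$.
\begin{description}
\item[(A4)] $g$ is strictly increasing on $[0,1]$.
\item[(A5)] $g,\alpha\in C^\infty(\R)$, $g'>0$ on $[0,1]$, and $\alpha'(\eta_*)>0$.
\end{description}
The coefficients \eqref{std} satisfy (A1), (A2), (A4) and (A5) for every $\delta_0>0$.

\begin{defn}
A pair $[\eta,\theta]$ is an \emph{energy-dissipative solution} to (S) if the following hold.
\begin{description}
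\item[(S0)] $\eta,\theta\in C([0,\infty);L^2(\Omega))\cap W^{1,2}_{\rm loc}((0,\infty);L^2(\Omega))$, the pair starts at $[\eta_0,\theta_0]$ and stays in $D_0$, and $\F_\gamma(\eta,\theta)\in L^1_{\rm loc}([0,\infty))\cap L^\infty_{\rm loc}((0,\infty))$.
\item[(S1)] For a.e.\ $t$ and all $w\in H^1(\Omega)\cap L^\infty(\Omega)$,
\[
\int_\Omega\bigl((\eta_t+g(\eta))w+\nabla\eta\cdot\nabla w\bigr)dx+\Phi_\gamma(w\alpha'(\eta);\theta)=0.
\]
\item[(S2)] For a.e.\ $t$ and all $v\in BV(\Omega)\cap L^2(\Omega)$,
\[
\int_\Omega\alpha_0(\eta)\theta_t(\theta-v)\,dx+\Phi_\gamma(\alpha(\eta);\theta)\le\Phi_\gamma(\alpha(\eta);v).
\]
\item[(S3)] For a.e.\ $s>0$ and all $t\ge s$,
\[
\frac12\int_s^t\!\!\int_\Omega\bigl(\eta_t^2+\alpha_0(\eta)\theta_t^2\bigr)+\F_\gamma(\eta(t),\theta(t))\le\F_\gamma(\eta(s),\theta(s)).
\]
\end{description}
A \emph{steady state} is a solution independent of time. The set $\omega_\infty(\eta,\theta)$ consists of all limits in $L^2(\Omega)^2$ of $[\eta(t_n),\theta(t_n)]$ with $t_n\to\infty$.
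\end{defn}

\begin{rem}
Main Theorems 1 and 2 of \cite{MSW} state that, under (A1)--(A3), such a solution exists and its $\omega$-limit set is a nonempty compact set of steady states. The arXiv text has $g(1)\ge1$ in (A1), and $\alpha$ for $\alpha_0$ in (S2). We read these as misprints, in view of \eqref{std} and (S). Our proofs do not use the results of \cite{MSW}.
\end{rem}

\begin{main}[Convergence for $N=1$]
Let $N=1$ and assume (A1)--(A4). For every energy-dissipative solution there is a steady state $[\eta_\infty,\theta_\infty]$ such that, as $t\to\infty$,
\[
\eta(t)\to\eta_\infty\text{ in }H^1(\Omega),\qquad\theta(t)\to\theta_\infty\text{ in }L^2(\Omega),\qquad\F_\gamma(\eta(t),\theta(t))\to\F_\gamma(\eta_\infty,\theta_\infty).
\]
\end{main}

\begin{main}[Non-convergence for $N\ge2$]
Let $N\ge2$ and assume (A1), (A2) and (A5). There exist a domain $\Omega\subset\R^N$, which is a ball with three spherical holes, a Lipschitz function $\gamma$ on $\Gamma$, initial data in $D_0\cap(H^1(\Omega)\times BV(\Omega))$, and an energy-dissipative solution such that $\omega_\infty(\eta,\theta)$ is a set of steady states homeomorphic to $[0,1]$. Neither $\eta(t)$ nor $\theta(t)$ converges in $L^2(\Omega)$. This solution satisfies the energy identity
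\begin{equation}\label{id}
\frac d{dt}\F_\gamma(\eta,\theta)=-\int_\Omega\bigl(\eta_t^2+\alpha_0(\eta)\theta_t^2\bigr)dx .
\end{equation}
\end{main}

\begin{rem}
For the coefficients \eqref{std}, convergence thus holds for all domains and all data in (A3) if and only if $N=1$. We do not decide whether non-convergence can occur with $\gamma\in C^\infty(\Gamma)$, or for an open set of initial data, or for $N=1$ without (A4).
\end{rem}

\section{Reduced problem}

Let $N\ge2$ and assume (A1), (A2) and (A5). Since $0\le\eta\le1$ for all solutions below, we may modify $g$ and $\alpha$ outside $[0,1]$ so that $g'$ and $\alpha''$ are bounded and $g'\ge g_0>0$ on $\R$.

\medskip
\noindent\underline{\textit{The domain.}}
Let $1\ll R\ll D$. Let $P_1,P_2,P_3\in\R^2\times\{0\}\subset\R^N$ be the vertices of an equilateral triangle with $|P_i|=3D$. Its symmetry group $\mathfrak S$, of order six, acts on the first two coordinates. For $i=1,2,3$ put
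\[
\Gamma_i:=\partial B(P_i,R),\qquad\Sigma_i:=\partial B(P_i,R+1),\qquad E_i:=\{R<|x-P_i|<R+1\},
\]
and
\[
\Omega:=B(0,6D)\setminus\bigcup_{i=1}^3\overline{B(P_i,R)},\quad\Gamma_0:=\partial B(0,6D),\quad E_0:=\Omega\setminus\bigcup_{i=1}^3\overline{E_i},\quad S:=\bigcup_{i=1}^3\partial E_i .
\]
Near $P_i$ we use polar coordinates $x=P_i+r\nu$. We write $C^1_{\rm pw}$ for the continuous functions on $\overline\Omega$ that are $C^1$ on each of $\overline{E_0},\dots,\overline{E_3}$, and define $C^{1,1/2}_{\rm pw}$ likewise.

\medskip
\noindent\underline{\textit{Elimination of $\eta$.}}
For $0\le m\in L^\infty(S)$, let $\eta[m]$ be the minimizer, and $\E(m)$ the minimum, of the strictly convex functional
\[
F(\eta,m):=\int_\Omega\Bigl(\frac12|\nabla\eta|^2+G(\eta)\Bigr)dx+\int_S\alpha(\eta)m .
\]
It is the unique solution of $-\Delta\eta+g(\eta)+\alpha'(\eta)m\delta_S=0$, and $0\le\eta[m]\le\eta_*$. Put $\A(m):=\alpha(\eta[m])|_S$. (Fact 1) has two consequences.
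\begin{description}
\item[(E1)] The map $\eta[\cdot]$ extends smoothly to an $L^N(S)$-neighborhood of $m$, with values in $C^{0,1/N}(\overline\Omega)\cap H^1(\Omega)$. With $\eta=\eta[m]$ and $\mathcal L:=-\Delta+g'(\eta)+\alpha''(\eta)m\delta_S$,
\[
\E'(m)k=\int_S\A(m)k,\qquad\A'(m)k=-\alpha'(\eta)\,\mathcal L^{-1}\bigl(\alpha'(\eta)k\delta_S\bigr).
\]
In particular the symmetric form $\E''(m)$ is bounded on $L^1(S)\times L^N(S)$.
\item[(E2)] If $0\le\eta\le1$ and $-\Delta\eta+\alpha'(\eta)m\delta_S=k$, then $|\eta|_{C^{1,1/2}_{\rm pw}}$ is bounded in terms of $|k|_{L^\infty(\Omega)}$ and $|m|_{W^{1,\infty}(S)}$.
\end{description}
For (E1), take $q=N^2/(N-1)$. Then $L^N(S)\subset W^{1,q'}(\Omega)^*$ and $W^{1,q}(\Omega)\subset C^{0,1/N}(\overline\Omega)$. The operator $\mathcal L$ is an injective compact perturbation of $-\Delta+1$, so the implicit function theorem applies.

For (E2), $\eta$ is bounded in every $W^{1,q}(\Omega)$, so $\alpha'(\eta)m$ is bounded in $W^{1-1/q,q}(S)$. Subtract from $\eta$ a function which vanishes on $E_0\cup S$, belongs to $W^{2,q}(E_i)$ and has the required normal derivative on $\partial E_i$. The difference solves a Neumann problem with data in $L^q$. This argument also works locally, and for the operator $\mathcal L$.

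\medskip
\noindent\underline{\textit{Rigid grains.}}
Fix $r_1>R+1$ with $r_1^{N-1}\delta_\alpha\ge(R+1)^{N-1}\alpha(1)$. Norms on $\mathbb S^{N-1}$ refer to the normalized measure. By the Sobolev--Poincar\'e inequality on the shell $R+\frac14<r<R+\frac34$, there is $C_R$ such that
\begin{equation}\label{SP}
2\iint|k(\nu)||w-\bar w|\,dr\,d\nu\le C_R|k|_{L^N(\mathbb S^{N-1})}\iint|\nabla w|\,dr\,d\nu,
\end{equation}
where the integrals and the mean $\bar w$ are taken over that shell.

\begin{defn}
Let $\eta\in C^1_{\rm pw}$ with $0\le\eta\le1$, let $\rho:S\to[-1,1]$ be measurable and equal to $1$ on each $\Sigma_i$, and let $h\in L^\infty(\Omega)$. Near each $P_i$ put
\[
\Psi:=r^{N-1}\alpha(\eta),\qquad e(\nu):=\Psi(R+1,\nu)+\rho(R,\nu)\Psi(R,\nu),\qquad H:=(R+1)^{N-1}|h|_{L^\infty}.
\]
We call $[\eta,\rho,h]$ \emph{rigid} if, for $i=1,2,3$:
\begin{description}
\item[(R1)] $\partial_r\Psi>H$ for $R\le r\le R+\frac14$;
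\item[(R2)] $\partial_r\Psi<-H$ for $R+\frac34\le r\le R+1$, and $\partial_r\Psi>0$ for $R+1\le r\le r_1$, with one-sided derivatives at $R+1$;
\item[(R3)] $\displaystyle\min_{R+1/4\le r\le R+3/4}\Psi>\max_{\partial E_i}\Psi+H+C_R\bigl(|e|_{L^N(\mathbb S^{N-1})}+H\bigr)$.
\end{description}
\end{defn}
These conditions are open in $C^1_{\rm pw}\times L^N(S)\times L^\infty(\Omega)$. Lemma \ref{cal} will derive (S2) from them when $D$ exceeds a constant $D_*(R)$.

\begin{thm}[A symmetric steady state]\label{T1}
There exist $R$, $D\ge D_*(R)$, constants $c_*,\tau_*>0$, six disjoint spherical caps $U_i^\pm\subset\Gamma_i$ forming one $\mathfrak S$-orbit, and a smooth $\mathfrak S$-invariant function $\tau:\Gamma_1\cup\Gamma_2\cup\Gamma_3\to[-\tau_*,\tau_*]$ with the following properties. Outside the caps $\tau=\tau_*$, and $0$ is a regular value of $\tau$, attained in each cap. Moreover, put
\begin{gather*}
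m^0:=c_*\text{ on }\Sigma_i,\quad m^0:=|\tau|\text{ on }\Gamma_i,\qquad\varrho_i(q):=\chi_{\Sigma_i}+\sgn(q-\tau)\chi_{\Gamma_i},\quad\rho_i^0:=\varrho_i(0),\\
\Lambda_i^\pm(q)\varphi:=2\int_{U_i^\pm\cap\{\tau=q\}}\frac{\varphi}{|\nabla_\Gamma\tau|}\,d\mathcal H^{N-2},\qquad\Lambda_i:=\Lambda_i^++\Lambda_i^-\qquad(|q|\text{ small}).
\end{gather*}
Then:
\begin{description}
\item[(I)] $[\eta[m^0],\sum_i\rho^0_i,0]$ is rigid, $\alpha'(\eta[m^0])>0$ on $S$, and $\int_S\A(m^0)\rho_i^0=0$ for each $i$;
\item[(II)] $a:=-\E''(m^0)[\rho_1^0,\rho_1^0]$ and $b:=-\E''(m^0)[\rho_1^0,\rho_2^0]$ satisfy $a>b>0$;
\item[(III)] $\ell_1:=\Lambda_3^+(0)\bigl(\A'(m^0)(\rho_1^0-\rho_2^0)\bigr)\ne0$.
\end{description}
\end{thm}

We fix these objects, and set
\[
\ell:=\Lambda_1(0)\A(m^0)>0,\qquad\lambda:=(a-b)/\ell>0.
\]
We also fix nonzero functions $B_\pm\ge0$ on $\R$ which vanish on $(-\infty,0]$, are smooth on $(0,\infty)$, and satisfy
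\[
B_\pm(4y)=16B_\pm(y),\quad\supp B_+\cap[1,4]\subset(2,3),\quad\supp B_-\cap[1,4]\subset(3,4),\quad|B_\pm''|\le\tfrac12\lambda|\ell_1|.
\]
The only remaining parameter is a small number $\kappa>0$. \emph{Constants denoted by $C$ or implicit in $O(\cdot)$ do not depend on $\kappa$.} Put
\begin{gather*}
\varpi:=\kappa^{1/N},\qquad\xi:=\kappa/4,\qquad\eps:=\kappa\varpi^{1/4},\qquad y_*:=(\kappa\varpi)^N,\\
W(s):=\varpi\bigl([|s|-\xi]^+\bigr)^2,\qquad Q:=[-\tfrac\kappa2,\tfrac\kappa2]\times[-\kappa,\kappa]\times[-y_*,y_*].
\end{gather*}
For a datum $\gamma$ vanishing on $\Gamma_0$ and for $c\in[-3\kappa,3\kappa]^3$, define
\begin{gather*}
\theta_c:=\sum_{i=1}^3(c_*+c_i)\chi_{E_i},\qquad m_c:=\sum_{i=1}^3\bigl((c_*+c_i)\chi_{\Sigma_i}+|c_*+c_i-\gamma|\chi_{\Gamma_i}\bigr),\\
\rho_i(c_i):=\chi_{\Sigma_i}+\sgn(c_*+c_i-\gamma)\chi_{\Gamma_i}.
\end{gather*}
Then $\F_\gamma(\eta,\theta_c)=F(\eta,m_c)$. Below, subscripts on $f$ and $\phi$ denote partial derivatives.

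\begin{thm}[A winding valley]\label{T2}
For every small $\kappa$ there are a Lipschitz function $\gamma$ on $\Gamma$, vanishing on $\Gamma_0$, and a constant $\E_*$, such that $f(c):=\E(m_c)-\E_*$ has the following properties.
\begin{description}
\item[(I)] $|\gamma|_{W^{1,\infty}}\le C$, and $|\gamma-c_*-\tau|\le C\kappa$ on each $\Gamma_i$, $i\ge1$. On $[-3\kappa,3\kappa]$ the map $\rho_i$ is Lipschitz into $L^1(S)$, with $|\rho_i-\rho_i^0|_{L^1}\le C\kappa$. The function $f$ is $C^1$, and $f_i(c)=\int_S\A(m_c)\rho_i(c_i)$.
\item[(II)] On $Q$ the function $f_2$ is $C^1$, with $f_{22}\le-b/2$ and $|f_{12}|\le C$. Its zero set in $Q$ is a $C^1$ graph $c_2=\zeta(c_1,c_3)$ over $[-\frac\kappa2,\frac\kappa2]\times[-y_*,y_*]$, with $|\zeta|\le\frac34\kappa$.
\item[(III)] The function $\phi(s,y):=f(s,\zeta(s,y),y)$ satisfies
\begin{align}
\phi&=W(s)+\eps y^2+(\xi+s)B_+(y)+(\xi-s)B_-(y)+O(\kappa\varpi y^2),\label{p0}\\
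\phi_s&=W'(s)+B_+(y)-B_-(y)+O(\varpi y^2),\label{ps}\\
\phi_y&=2\eps y+(\xi+s)B_+'(y)+(\xi-s)B_-'(y)+O(\kappa\varpi|y|).\label{py}
\end{align}
\end{description}
\end{thm}

In \eqref{p0}, the term $\eps y^2$ drives $y$ to $0$. On the way $y$ meets infinitely many barriers, which open alternately near $s=-\xi$ and near $s=\xi$. The solution in Main Theorem 2 will be $[\eta,\theta_c]$, where $[\eta,c]$ solves the \emph{reduced system}
\[
\mathrm{(RS)}\qquad
\begin{cases}
\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)m_c\delta_S=0,\\[0.5ex]
\bigl(\int_{E_i}\alpha_0(\eta)\,dx\bigr)c_i'=-\int_S\alpha(\eta)\rho_i(c_i),\quad i=1,2,3,\\[0.5ex]
c(0)\in Q,\qquad\eta(0)=\eta[m_{c(0)}].
\end{cases}
\]

\section{Auxiliary lemmas}

\subsection{The one-dimensional case}

Assume (A1)--(A4), let $\Omega=(0,L)$, and fix an energy-dissipative solution. Changing the signs of $\theta$ and $\gamma$ if necessary, we have $M:=\gamma(L)-\gamma(0)\ge0$. Extend $v\in BV(\Omega)$ by $\gamma(0)$ to the left and by $\gamma(L)$ to the right, and let $\bar Dv$ be the derivative of the extension. It is a signed measure on $[0,L]$ of mass $M$, and $\Phi_\gamma(\beta;v)=\int\beta\,d|\bar Dv|$. With $\eta_x:=0$ outside $\Omega$, (S1) reads
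\begin{equation}\label{eta1}
\eta_{xx}=\eta_t+g(\eta)+\alpha'(\eta)|\bar D\theta|\quad\text{as measures on }[0,L].
\end{equation}
Put $V(t):=|\eta_t(t)|_{L^2}+|\theta_t(t)|_{L^2}$. By (S3), $V\in L^2(1,\infty)$, and the orbit for $t\ge1$ is bounded in $H^1\times BV$. Hence $\omega_\infty:=\omega_\infty(\eta,\theta)$ is nonempty, compact and connected in $C[0,L]\times L^2(\Omega)$, and attracts the orbit in this space.

\begin{lem}\label{flux}
For a.e.\ $t$ there is $\sigma\in H^1(\Omega)$ such that
\[
\sigma_x=\alpha_0(\eta)\theta_t,\qquad|\sigma|\le\alpha(\eta),\qquad\sigma\bar D\theta=\alpha(\eta)|\bar D\theta|.
\]
There is $\epsilon_0>0$ such that, if $V(t)\le\epsilon_0$, then $\bar D\theta\ge0$ and $\supp\bar D\theta\subset\{\sigma=\alpha(\eta)\}$.
\end{lem}

\begin{proof}
Put $k(x):=\int_0^x\alpha_0(\eta)\theta_t$. By (S2) and integration by parts, $\bar D\theta$ minimizes $\int\alpha(\eta)\,d|\mu|-\int k\,d\mu$ among signed measures $\mu$ of mass $M$. Let $\alpha(\eta)-k$ attain its minimum $k_0$ at $x_0$, and set $\sigma:=k+k_0\le\alpha(\eta)$. Compare with $\mu=(M+n)\delta_{x_0}-n\delta_x$. Letting $n\to\infty$ gives $\sigma(x)\ge-\alpha(\eta(x))$. Taking $n=0$ gives $\int\alpha(\eta)\,d|\bar D\theta|\le\int\sigma\,d\bar D\theta$, and the first assertion follows. If $V(t)$ is small, then $\osc\sigma<2\delta_\alpha$. So $\bar D\theta$ has only one sign, and its mass is $M\ge0$.
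\end{proof}

\begin{lem}\label{omega}
Let $[\bar\eta,\bar\theta]\in\omega_\infty$ and $\mu:=\bar D\bar\theta$. Then $\mu\ge0$, $\mu$ is carried by the minimum points of $\alpha(\bar\eta)$, and
\begin{equation}\label{stat}
\bar\eta_{xx}=g(\bar\eta)+\alpha'(\bar\eta)\mu\quad\text{on }[0,L].
\end{equation}
Moreover, $[\bar\eta,\bar\theta]$ is a steady state, and $\limsup_{t\to\infty}\F_\gamma(\eta(t),\theta(t))\le\F_\gamma(\bar\eta,\bar\theta)$.
\end{lem}

\begin{proof}
Since $V\in L^2(1,\infty)$, moving the times $t_n$ by at most $1$ does not change the limit. So we may assume that $V(t_n)\to0$, and that \eqref{eta1}, Lemma \ref{flux} and (S3) with $s=t_n$ hold at these times. Then $\eta(t_n)\to\bar\eta$ uniformly, $0\le\bar D\theta(t_n)\to\mu$ weakly-$*$, and $\osc\sigma(t_n)\to0$. This gives the first three assertions. They imply $\Phi_\gamma(\alpha(\bar\eta);\bar\theta)=M\min\alpha(\bar\eta)\le\Phi_\gamma(\alpha(\bar\eta);v)$ for all $v$, so the pair is a steady state. Testing \eqref{eta1} with $\eta(t_n)$ and \eqref{stat} with $\bar\eta$ shows that $|\eta_x(t_n)|_{L^2}\to|\bar\eta_x|_{L^2}$. Thus the energies converge along $t_n$, and (S3) gives the last assertion.
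\end{proof}

\begin{lem}\label{support}
Let $M>0$ and $\alpha'(\eta_*)>0$. Then every $[\bar\eta,\bar\theta]\in\omega_\infty$ satisfies $g(\bar\eta)<0<\alpha'(\bar\eta)$ on $[0,L]$. Two points of $\omega_\infty$ with the same set $K:=\supp\bar D\bar\theta$ coincide.
\end{lem}

\begin{proof}
Testing \eqref{stat} with $[\bar\eta-\eta_*]^+$ gives $u:=\eta_*-\bar\eta\ge0$. The function $\bar\eta_x$ jumps only upwards, so both one-sided derivatives of $u$ vanish at any zero of $u$. As $u_{xx}\le Cu$, Gronwall's lemma would then give $u\equiv0$, and hence $\alpha'(\eta_*)\mu=0$, which is false. Thus $g(\bar\eta)<0$.

Let $d:=\min\bar\eta$. If $\alpha'(d)=0$, then $\alpha(\bar\eta)=\min\alpha$ on $K$, so that $\alpha'(\bar\eta)\mu=0$ and $\int g(\bar\eta)=0$. This is impossible. Hence $\alpha'(\bar\eta)\ge\alpha'(d)>0$, and $\bar\eta=d$ on $K$.

Take two points with the same $K$, with first components $\eta^1,\eta^2$ and minima $d_1\le d_2$. The function $[\eta^1-\eta^2]^+$ vanishes on $K$. Testing the difference of the equations with it gives $\eta^1\le\eta^2$. Integrating \eqref{stat}, we find
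\[
\alpha'(d_1)M\le\alpha'(d_2)M=-\int g(\eta^2)\le-\int g(\eta^1)=\alpha'(d_1)M .
\]
So $\eta^1=\eta^2$ by (A4). Now \eqref{stat} determines $\mu$, and $\mu$ determines $\bar\theta$.
\end{proof}

The key lemma says that, while the motion is slow, a small difference of angles between distant points cannot grow.

\begin{lem}\label{key}
Let $M>0$ and $\alpha'(\eta_*)>0$. There is $T$ such that for every $l\in(0,L)$ there is $\epsilon\in(0,\epsilon_0]$ with the following property. For a.e.\ $(t,x,y)$ satisfying
\[
t\ge T,\qquad V(t)\le\epsilon,\qquad y-x>l,\qquad0\le\theta(t,y)-\theta(t,x)<\epsilon,
\]
we have $\theta_t(t,y)\le\theta_t(t,x)$.
\end{lem}

\begin{proof}
By Lemma \ref{support} and compactness, there are $T$ and $k_1>0$ such that $\alpha'(\eta)\ge k_1$ and $g(\eta)\le-k_1$ for $t\ge T$.

The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. By Fubini's theorem, $\theta(t,x)=\theta(t,x')$ therefore implies $\theta_t(t,x)=\theta_t(t,x')$, for a.e.\ $(t,x,x')$. So for a.e.\ $t$ with $V(t)\le\epsilon_0$, the function $\theta_t(t)$ is constant on each component of $\{\sigma<\alpha(\eta)\}$. Fix such a time, and take $x,y$ outside a null set. In particular, they are not atoms of $\bar D\theta$, and $\sigma$ is differentiable there with $\sigma_x=\alpha_0(\eta)\theta_t$.

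We may assume $\theta(y)>\theta(x)$. Then $\{\sigma=\alpha(\eta)\}$ meets $[x,y]$. Let $z$ and $z'$ be its first and last points in $[x,y]$, and let $\bar x:=(x+y)/2$.

Suppose that $z\le\bar x$. From $\alpha(\eta(z))=\sigma(z)\le\sigma(y)+C\epsilon\le\alpha(\eta(y))+C\epsilon$ we get $\eta(y)-\eta(z)\ge-C\epsilon$. Since $\bar D\theta([x,y])<\epsilon$, integrating \eqref{eta1} twice gives
\[
\eta(y)-\eta(z)\le(y-z)\,\eta_x(z-)-\tfrac12k_1(y-z)^2+C\epsilon .
\]
As $y-z\ge l/2$, it follows that $\eta_x(z-)\ge k_1l/8$ for small $\epsilon$. The function $\sigma-\alpha(\eta)$ has a maximum at $z$, so its left derivative there is nonnegative. The left derivative of $\sigma$ at $z$ equals $\alpha_0(\eta(z))\theta_t(x)$, both when $z=x$ and when $z>x$. Hence
\[
\theta_t(x)\ge k_2:=\frac{k_1^2\,l}{8\max_{[0,1]}\alpha_0}.
\]
If instead $z>\bar x$, then $\theta_t$ is constant on $[x,z)$, and so $|\theta_t(x)|\le\epsilon\sqrt{2/l}$.

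Symmetrically, $\theta_t(y)\le-k_2$ if $z'\ge\bar x$, and $|\theta_t(y)|\le\epsilon\sqrt{2/l}$ otherwise. At least one of $z\le\bar x$ and $z'\ge\bar x$ holds. Thus $\theta_t(y)-\theta_t(x)\le-k_2+\epsilon\sqrt{2/l}<0$ for small $\epsilon$.
\end{proof}

\subsection{Calibration of rigid grains}

We return to the geometry of Section 3, with $R$ and $D$ not yet fixed.

\begin{lem}\label{cal}
There is $D_*(R)>r_1$ such that the following holds for $D\ge D_*(R)$. Let $\theta=\sum_{i=1}^3\theta_i\chi_{E_i}$ with constants $\theta_i>0$, let $\gamma=0$ on $\Gamma_0$, and let $\rho=\sgn(\theta_i-\gamma)$ on $\Gamma_i$. Suppose that $[\eta,\rho,h]$ is rigid, that $h=0$ on $E_0$, and that
\begin{equation}\label{bal}
\int_{\partial E_i}\alpha(\eta)\rho+\int_{E_i}h\,dx=0,\qquad i=1,2,3.
\end{equation}
Then $\int_\Omega h(\theta-v)\,dx+\Phi_\gamma(\alpha(\eta);\theta)\le\Phi_\gamma(\alpha(\eta);v)$ for all $v\in BV(\Omega)$.
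\end{lem}

\begin{proof}
Put $\beta:=\alpha(\eta)$. For real $k$ we have $|\theta_i+k|\ge\theta_i+k$, and $|\theta_i-\gamma+k|\ge|\theta_i-\gamma|+\rho k$ on $\Gamma_i$. It therefore suffices to prove
\begin{gather}
\Bigl|\int_{\partial E_i}\beta\rho w+\int_{E_i}hw\,dx\Bigr|\le\int_{E_i}\beta\,d|Dw|,\qquad w\in BV(E_i),\label{in}\\
\sum_{i=1}^3\int_{\Sigma_i}\beta|w|\le\int_{E_0}\beta\,d|Dw|+\int_{\Gamma_0}\beta|w|,\qquad w\in BV(E_0),\label{out}
\end{gather}
and to apply these to the restrictions of $v-\theta$. By (Fact 2) we may take $w$ smooth.

For \eqref{in}, put
\[
T_0:=-\rho(R,\nu)\Psi(R,\nu)-\int_R^rh\,s^{N-1}ds,\qquad T_1:=\Psi(R+1,\nu)+\int_r^{R+1}h\,s^{N-1}ds .
\]
The difference $\tilde e:=T_1-T_0$ depends only on $\nu$, has mean zero by \eqref{bal}, and satisfies $|\tilde e-e|\le H$. Let $\psi(r)$ be $0$ for $r\le R+\frac14$, $1$ for $r\ge R+\frac34$, and affine in between. Put $T:=(1-\psi)T_0+\psi T_1$. Integration by parts in $r$ gives
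\[
\int_{\partial E_i}\beta\rho w+\int_{E_i}hw\,dx=\iint T\,\partial_rw\,dr\,d\nu+\iint\psi'\,\tilde e\,(w-\bar w)\,dr\,d\nu .
\]
Outside the middle shell, $|T|\le\Psi$ by (R1) and (R2). Inside it, $|T|\le\max_{\partial E_i}\Psi+H$. So \eqref{SP} and (R3) bound the absolute value of the right-hand side by $\iint\Psi|\nabla w|\,dr\,d\nu$. This is \eqref{in}.

For \eqref{out}, note that the balls $B(P_i,2D)$ are disjoint and lie in $B(0,6D)$. By (R2) and the choice of $r_1$, we have $\Psi(R+1,\nu)\le\Psi(r,\nu)$ for $R+1\le r\le D$. Also
\[
|w(R+1,\nu)|\le\int_{R+1}^D|\partial_rw|\,dr+\int_D^{2D}\Bigl(|\partial_rw|+\frac{|w|}D\Bigr)dr .
\]
Multiply by $\Psi(R+1,\nu)$ and integrate. With $U:=B(0,6D)\setminus\bigcup_i\overline{B(P_i,D)}$, we get
\[
\sum_i\int_{\Sigma_i}\beta|w|\le\int_{E_0\setminus U}\beta|\nabla w|\,dx+\alpha(1)\Bigl(\frac{R+1}D\Bigr)^{N-1}\int_U\Bigl(|\nabla w|+\frac{|w|}D\Bigr)dx .
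\]
The set $U$ is the dilation by $D$ of a fixed domain. By Friedrichs' inequality, the last integral is at most $C_N(\int_U|\nabla w|\,dx+\int_{\Gamma_0}|w|)$. Since $\beta\ge\delta_\alpha$ and $N\ge2$, \eqref{out} holds for large $D$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We choose $R$, then $D$, and then the caps.

\smallskip
\emph{Step 1: one radial grain.}
Fix $d\in(0,\eta_*)$ with $\alpha'(d)>0$. For $d_1$ near $d$, let $\hat\eta$ be the radial function on $\{r\ge R\}$ determined by
\[
\Delta\hat\eta=g(\hat\eta)\ \ (r\ne R+1),\qquad\hat\eta(R)=d_1,\qquad\hat\eta(R+1)=d,\qquad\hat\eta-\eta_*\in H^1 .
\]
Then $\hat\eta<\eta_*$. For $r\ge R+1$, the function $r^{N-1}\hat\eta'$ decreases strictly and $\hat\eta\to\eta_*$, so $\hat\eta'>0$ there. As $R\to\infty$ and $d_1\to d$, the function $\hat\eta(R+\cdot)$ converges in $C^1[0,1]$ to the solution of $\eta''=g(\eta)$, $\eta(0)=\eta(1)=d$. This limit is strictly concave and symmetric about $\frac12$.

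Define $d_R$ by $R^{N-1}\alpha(d_R)=(R+1)^{N-1}\alpha(d)$, so that $d_R\to d$ as $R\to\infty$. Take $h=0$, and let $\rho$ be $-1$ on the inner sphere and $1$ on the outer one. Then $e=0$ when $d_1=d_R$. Consequently we can fix $R$ with $(R/(R+1))^{N-1}\ge\frac12$, and then a small compact interval $I$ centered at $d_R$, such that for all $d_1\in I$ the function $\eta=\hat\eta$ satisfies (R2), (R3) and
\begin{equation}\label{cond}
\partial_r\eta>0\ \text{ at }r=R+\tfrac14,\qquad0<\alpha'(\eta)|_{r=R}<\Bigl(1+\frac{g_0}4\Bigr)\min_{r=R+1}\alpha'(\eta),
\end{equation}
and the following numbers are positive:
\[
\tau_*:=\frac{\hat\eta'(R)}{\alpha'(d_1)},\qquad c_*:=\frac{\hat\eta'((R+1)+)-\hat\eta'((R+1)-)}{\alpha'(d)} .
\]
They depend continuously on $d_1$. By construction, $\hat\eta$ solves the equation for $\eta[m]$ in the exterior of one ball, with $m=\tau_*$ on the inner sphere and $m=c_*$ on the outer one.

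We record a consequence of \eqref{cond}, valid also for non-radial $\eta$. Suppose that $0\le u\not\equiv0$ solves $\Delta u=g'(\eta)u$ in $\{R<r<R+1\}$, with $\partial_ru\ge0$ at $r=R$. Then
\begin{equation}\label{star}
\int_{r=R+1}\alpha'(\eta)u>\int_{r=R}\alpha'(\eta)u .
\end{equation}
Indeed, the spherical mean $\bar u$ satisfies $(r^{N-1}\bar u')'\ge g_0r^{N-1}\bar u$. So it is nondecreasing, and $\bar u'(r)\ge\frac12g_0(r-R)\bar u(R)$. Hence $\bar u(R+1)$ is positive and at least $(1+g_0/4)\bar u(R)$, which gives \eqref{star}.

Let $\hat{\mathcal L}$ be the operator $\mathcal L$ for $\hat\eta$ in the exterior domain. We claim that the radial function $\hat u:=\hat{\mathcal L}^{-1}(\alpha'(\hat\eta)\rho\delta_S)\in H^1$ is positive at $r=R+1$. Let $v$ be the positive radial solution of $\Delta v=g'(\hat\eta)v$ in the shell with $v(R)=1$ and $v'(R)=\alpha''(d_1)\tau_*$. Extend it continuously by the $H^1$ solution in $\{r>R+1\}$. Then $\hat{\mathcal L}v=k\delta_{\{r=R+1\}}$ for a constant $k$, and testing with $v$ shows that $k>0$. Testing with $\hat u$ gives $k\int_{r=R+1}\hat u=\int_S\alpha'(\hat\eta)\rho v$, which is positive by \eqref{star}.

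\smallskip
\emph{Step 2: three distant grains.}
In $\Omega$, let $m:=\tau_*$ on each $\Gamma_i$ and $m:=c_*$ on each $\Sigma_i$. Put
\[
\eta:=\eta[m],\qquad\bar\rho_i:=\chi_{\Sigma_i}-\chi_{\Gamma_i},\qquad u_i:=\mathcal L^{-1}(\alpha'(\eta)\bar\rho_i\delta_S).
\]
Testing the equations with $\eta-\eta_*$ and $u_i$ bounds these functions in $H^1(\Omega)$, uniformly in $D$. The exterior problems have unique solutions in $H^1$, and the local form of (E2) gives compactness. So, in coordinates centered at $P_1$, we have $\eta\to\hat\eta$, $u_1\to\hat u$ and $u_2\to0$ as $D\to\infty$. The convergence holds locally in $C^1_{\rm pw}$, uniformly in $d_1\in I$. We fix $D\ge D_*(R)$ so large that:
\begin{itemize}
\item for all $d_1\in I$, conditions (R2), (R3) and \eqref{cond} hold for $[\eta,\sum_i\bar\rho_i,0]$, and $u_1>|u_2|$ on $\Sigma_1$;
\item $\int_S\A(m)\bar\rho_1$ has strictly opposite signs at the two ends of $I$.
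\end{itemize}
The latter is possible because the limit of this integral is a positive multiple of $\alpha(d_R)-\alpha(d_1)$.

By the weak maximum principle, $u_1\ge0$ outside $B(P_1,R+1)$, and by the strong one $u_1>0$ in $E_0$. At a zero of $u_1$ on $\Sigma_2$, its normal derivative would be continuous, which contradicts Hopf's lemma. Hence \eqref{star} applies to $u_1$ in $E_2$, and
\begin{equation}\label{bpos}
-\E''(m)[\bar\rho_1,\bar\rho_2]=\int_S\alpha'(\eta)u_1\bar\rho_2>0 .
\end{equation}

The function $u_1-u_2$ is odd under the reflection exchanging $P_1$ and $P_2$. Let $\Pi$ be the open half-space bounded by the mirror and containing $P_1$. The same argument in $(\Omega\cap\Pi)\setminus B(P_1,R+1)$ shows that $u_1-u_2>0$ on $\Sigma_3\cap\Pi$, and hence in $E_3\cap\Pi$. Hopf's lemma and the Robin condition then give $u_1-u_2>0$ on $\Gamma_3\cap\Pi$.

\smallskip
\emph{Step 3: the caps.}
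Fix a point of $\Gamma_3\cap\Pi$. Let $U_3^+$ be the cap of radius $r_0$ around it, and let the other caps be its images under $\mathfrak S$. Choose a smooth invariant function $\tau^\circ$ with values in $[-1,1]$, equal to $1$ outside the caps, and having $0$ as an attained regular value. Put $\tau:=\tau_*\tau^\circ$.

As $r_0\to0$, we have $m^0\to m$ and $\rho_i^0\to\bar\rho_i$ in $L^N(S)$, uniformly in $d_1\in I$. By (E1), $\eta[m^0]\to\eta$ and $\A'(m^0)\rho_i^0\to-\alpha'(\eta)u_i$ uniformly. By (E2), the first convergence also holds in $C^1_{\rm pw}$ away from the spheres $\Gamma_i$. So for small $r_0$, conditions (R2), (R3), \eqref{cond} and \eqref{bpos} persist. Assertion (III) holds because its integrand is negative on $U_3^+$. The sign change also persists, so we can choose $d_1\in I$ with $\int_S\A(m^0)\rho_1^0=0$. By symmetry the same holds for $i=2,3$.

Now write $\eta:=\eta[m^0]$. We have $2(a-b)=-\E''(m^0)[\rho_1^0-\rho_2^0,\rho_1^0-\rho_2^0]>0$, because $\mathcal L$ is positive definite and $\alpha'(\eta)>0$ on $S$.

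It remains to check (R1). By (E2), $w:=r\partial_r\eta$ is continuous on $\{R\le r\le R+\frac14\}$. In the interior it satisfies $-\Delta w+g'(\eta)w=-2g(\eta)\ge0$. At $r=R$ it equals $R\alpha'(\eta)m^0\ge0$, and at $r=R+\frac14$ it is positive. Therefore $w\ge0$, and $\partial_r\Psi\ge(N-1)r^{N-2}\delta_\alpha>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
\emph{Step 1: a family of boundary data.}
Let $\mathcal P$ be the set of Lipschitz functions $p$ on $[-\kappa,\kappa]$ with $|p(0)|\le\kappa$ and $\lambda/2\le p'\le2\lambda$. It is convex and compact in $C[-\kappa,\kappa]$. With $K:=2+2\lambda$, extend each $p\in\mathcal P$ by $p(s)=s$ for $|s|\ge K\kappa$, and affinely in between. The extensions are increasing and bi-Lipschitz, uniformly in $\kappa$.

Given $p_i^\pm\in\mathcal P$, let
\[
\gamma:=c_*+(p_i^\pm)^{-1}(\tau)\ \text{ on }U_i^\pm,\qquad\gamma:=c_*+\tau_*\ \text{ on the rest of }\Gamma_i,\qquad\gamma:=0\ \text{ on }\Gamma_0 .
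\]
Thus $\rho_i(c_i)=\sgn(p_i^\pm(c_i)-\tau)$ on $U_i^\pm$. For $i=1,2$ we take $p_i^+=p_i^-=:p_i$, to be chosen in Step 2. For $i=3$ we set
\begin{equation}\label{p3}
p_3^\pm(y):=\lambda y+\frac{A'(y)}\ell\pm\frac{B'(y)}{2\ell_1},\qquad A:=\eps y^2+\xi(B_++B_-),\quad B:=B_+-B_- .
\end{equation}
Since $A''=O(\kappa)$, these two functions belong to $\mathcal P$ for small $\kappa$.

All estimates below are uniform in $p_1,p_2\in\mathcal P$. The function $\gamma-c_*-\tau$ is $O(\kappa)$, and is supported in the set $\{|\tau|\le K\kappa\}$, of measure $O(\kappa)$. Hence, for $c\in[-3\kappa,3\kappa]^3$,
\begin{equation}\label{small}
|m_c-m^0|_{L^N}\le C(|c|+\kappa\varpi),\quad|\rho_i-\rho_i^0|_{L^1}\le C\max_\pm|p_i^\pm(c_i)|,\quad|\rho_i-\rho_i^0|_{L^N}\le C\varpi .
\end{equation}
The map $c\mapsto m_c$ is $C^1$ into $L^N(S)$, with partial derivatives $\rho_i(c_i)$. This proves (I).

By the coarea formula, $\frac d{dq}\int_{U_i^\pm}\varphi\sgn(q-\tau)=\Lambda_i^\pm(q)\varphi$ for continuous $\varphi$. Moreover,
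\begin{equation}\label{hol}
|\Lambda_i^\pm(q)\varphi-\Lambda_i^\pm(0)\varphi|\le C|q|^{1/N}|\varphi|_{C^{0,1/N}} .
\end{equation}
Evaluate $\E$, $\A$ and their derivatives at $m_c$, and put $\mathcal D_i:=\sum_\pm(p_i^\pm)'(c_i)\Lambda_i^\pm(p_i^\pm(c_i))$. For $i\ne j$ we obtain
\begin{equation}\label{der}
\begin{aligned}
f_{ij}&=\E''[\rho_i,\rho_j],&f_{ii}&=\E''[\rho_i,\rho_i]+\mathcal D_i\A,\\
f_{123}&=\E'''[\rho_1,\rho_2,\rho_3],\qquad&f_{iij}&=\E'''[\rho_i,\rho_i,\rho_j]+\mathcal D_i(\A'\rho_j).
\end{aligned}
\end{equation}
The mixed derivatives $f_{ij}$ are Lipschitz. The formulas containing $\mathcal D_i$ hold wherever $p_i^\pm$ are differentiable at $c_i$, and $f_{iij}$ stands for both $\partial_if_{ij}$ and $\partial_jf_{ii}$. By (E1), \eqref{small} and \eqref{hol}, replacing $m_c$, $\rho_i$ and $\Lambda_i^\pm(\cdot)$ in \eqref{der} by $m^0$, $\rho_i^0$ and $\Lambda_i^\pm(0)$ causes an error $O(\varpi)$. In particular, by symmetry,
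\begin{equation}\label{mix}
f_{ij}=-b+O(\varpi)\qquad(i\ne j).
\end{equation}

\smallskip
\emph{Step 2: an arc of critical points.}
By Theorem \ref{T1}\,(I), \eqref{small} and $p_3^\pm(0)=0$, we have $f_3(0)=O(\kappa\varpi)$. In view of \eqref{mix}, the equation $f_3(s,X(s),0)=0$ defines a $C^1$ function $X$ on $[-2\kappa,2\kappa]$, with
\[
X(0)=O(\kappa\varpi),\qquad X'=-1+O(\varpi).
\]
For $|s|\le\kappa$ and $|q|\le K\kappa$, consider
\[
H_1(s,q):=\int_S\A(m_{(s,X(s),0)})\varrho_1(q)-W'(s),\qquad H_2(s,q):=\int_S\A(m_{(X^{-1}(s),s,0)})\varrho_2(q).
\]
The estimates of Step 1, together with $W''=O(\varpi)$, give
\[
H_i(0,0)=O(\kappa\varpi),\qquad\partial_sH_i=b-a+O(\varpi),\qquad\partial_qH_i=\ell+O(\varpi).
\]
So $H_i(s,\tilde p_i(s))=0$ defines $\tilde p_i\in\mathcal P$, with $\tilde p_i(0)=O(\kappa\varpi)$ and $\tilde p_i'=\lambda+O(\varpi)$.

The map $(p_1,p_2)\mapsto(\tilde p_1,\tilde p_2)$ is continuous in the uniform norm. Indeed, $\gamma$, $\A(m_c)$, $X$ and $H_i$ depend continuously on $(p_1,p_2)$, and the slopes in the implicit equations are bounded away from zero. Schauder's theorem yields a fixed point, which defines our $\gamma$. Then
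\begin{equation}\label{arc}
\nabla f(s,X(s),0)=(W'(s),0,0)\qquad\text{for }|s|\le\tfrac34\kappa .
\end{equation}
On $[-\kappa,\kappa]$, the function $p_2$ is $C^1$, and $p_1$ is $C^1$ except at $\pm\xi$. We choose $\E_*$ so that $f(s,X(s),0)=W(s)$.

By \eqref{der}, $f_{22}=-a+\lambda\ell+O(\varpi)=-b+O(\varpi)$ for $|c_2|\le\kappa$. With \eqref{mix} and \eqref{arc}, this gives (II), and
\begin{equation}\label{zeta}
\zeta(s,y)=X(s)-y+O(\varpi|y|).
\end{equation}
Furthermore, $\phi(s,0)=W(s)$ and $\phi_y(s,0)=0$.

\smallskip
\emph{Step 3: the mixed derivative of $\phi$.}
Let $c=(s,\zeta(s,y),y)$. Then $\phi_s=f_1(c)$ and $\phi_y=f_3(c)$, so that
\[
\partial_y\phi_s=\partial_s\phi_y=\frac{Y(c)}{f_{22}(c)},\qquad Y:=f_{13}f_{22}-f_{12}f_{23}.
\]
Differentiating \eqref{arc} gives $f_{12}+f_{22}X'=f_{13}+f_{23}X'=0$ on the curve. Hence $Y$ vanishes at $\hat c:=(X^{-1}(c_2),c_2,0)$. We go from $\hat c$ to $c$ by changing first the coordinate $c_1$, and then $c_3$. By \eqref{zeta}, the first increment is $-y+O(\varpi|y|)$. The second is $y$.

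By symmetry, the number
\[
k:=\E'''(m^0)[\rho_i^0,\rho_i^0,\rho_j^0]+\lambda\Lambda_i(0)\bigl(\A'(m^0)\rho_j^0\bigr)
\]
is the same for all $i\ne j$. Put $k':=\E'''(m^0)[\rho_1^0,\rho_2^0,\rho_3^0]$. The reflection exchanging $P_1$ and $P_2$ also exchanges $U_3^+$ and $U_3^-$. So $(\Lambda_3^+(0)-\Lambda_3^-(0))(\A'(m^0)\rho_j^0)$ equals $\ell_1$ for $j=1$ and $-\ell_1$ for $j=2$. Up to errors $O(\varpi)$, formulas \eqref{p3} and \eqref{der} now give
\[
f_{112}=f_{113}=f_{221}=f_{223}=k,\qquad f_{123}=k',\qquad f_{331}=k+\tfrac12B'',\qquad f_{332}=k-\tfrac12B''.
\]
All four factors in $Y$ equal $-b+O(\varpi)$. Therefore
\begin{align*}
\partial_1Y&=-b(f_{113}+f_{221}-f_{112}-f_{123})+O(\varpi)=-b(k-k')+O(\varpi),\\
\partial_3Y&=-b(f_{331}+f_{223}-f_{123}-f_{332})+O(\varpi)=-b(k-k'+B''(c_3))+O(\varpi).
\end{align*}
When we integrate along the two segments, the terms $k-k'$ cancel. We obtain $Y(c)=-bB'(y)+O(\varpi|y|)$, and thus
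\begin{equation}\label{sy}
\partial_y\phi_s=\partial_s\phi_y=B'(y)+O(\varpi|y|).
\end{equation}
Integration in $y$ proves \eqref{ps}.

\smallskip
\emph{Step 4: the line $s=0$.}
Let $c=(0,\zeta(0,y),y)$ with $0<|y|\le y_*$. Then $|c|$ and all $p_i^\pm(c_i)$ are $O(\kappa\varpi)$. By \eqref{small} and the $L^1\times L^N$ bound in (E1),
\[
f_{ij}(c)=-b+O(\kappa\varpi)\quad(i\ne j),\qquad\E''[\rho_3,\rho_3]=-a+O(\kappa\varpi).
\]
Since $Y(c)=O(|y|)$, also $f_{22}=(Y+f_{12}f_{23})/f_{13}=-b+O(\kappa\varpi)$. By \eqref{hol}, symmetry and $y_*^{1/N}=\kappa\varpi$, we have $\Lambda_3^\pm(p_3^\pm(y))\A(m_c)=\ell/2+O(\kappa\varpi)$. Hence \eqref{p3} gives
\[
f_{33}=-b+A''(y)+O(\kappa\varpi),\qquad\phi_{yy}(0,y)=f_{33}-\frac{f_{23}^2}{f_{22}}=A''(y)+O(\kappa\varpi).
\]
Integrating this in $y$, and \eqref{sy} in $s$, we get $\phi_y=A'+sB'+O(\kappa\varpi|y|)$. This is \eqref{py}, and one more integration gives \eqref{p0}.
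\end{proof}

\section{Proof of Main Theorems}

\subsection{Proof of Main Theorem 1}

We use the notation of Section 4.1, and show first that $\omega_\infty$ is a single point.

\smallskip
\emph{Case 1: $M=0$.} By Lemma \ref{omega} and (A4), the only possible limit point is $[\eta_*,\gamma(0)]$.

\smallskip
\emph{Case 2: $M>0$ and $\alpha'(\eta_*)>0$.} Given an open interval $I\subset\Omega$ and $l\in(0,L)$, take $\epsilon$ from Lemma \ref{key}. Define a continuous functional on $L^2(\Omega)$ by
\[
\mathcal N_{I,l}(v):=\iint_{\{x,y\in I,\ y-x>l\}}\min\{|v(y)-v(x)|,\epsilon\}\,dx\,dy .
\]
The function $t\mapsto\mathcal N_{I,l}(\theta(t))$ is locally absolutely continuous. For a.e.\ $t\ge T$ with $V(t)\le\epsilon$, its derivative is nonpositive, by Lemmas \ref{flux} and \ref{key}. At the other times the derivative is at most $CV\le CV^2/\epsilon$. Since $V^2$ is integrable, $\mathcal N_{I,l}(\theta(t))$ has a limit as $t\to\infty$. So $\mathcal N_{I,l}$ is constant on $\omega_\infty$.

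A monotone function $v$ is constant on $I$ if and only if $\mathcal N_{I,l}(v)=0$ for all $l$. It follows that the set $\Omega\cap\supp\bar D\bar\theta$ is the same for all $[\bar\eta,\bar\theta]\in\omega_\infty$. Taking the two endpoints into account, there are at most four possible supports. By Lemma \ref{support}, $\omega_\infty$ has at most four points. Being connected, it has one.

\smallskip
\emph{Case 3: $M>0$ and $\alpha'(\eta_*)=0$.} Now $\alpha'=0$ on $[0,\eta_*]$, and so $\alpha'(\eta)^2\le C\alpha'(\eta)(\eta-\eta_*)$. Test (S1) with $\eta-\eta_*$, and use $|\bar D\theta|([0,L])\ge M$. This shows that $|\eta_x|_{L^2}$ and $k:=\min_x\alpha'(\eta)$ belong to $L^2(1,\infty)$. Consequently
\[
\osc_x\alpha(\eta)\le C\bigl(k+|\eta_x|_{L^2}\bigr)|\eta_x|_{L^2}\in L^1(1,\infty).
\]
Let $[\bar\eta,\bar\theta]\in\omega_\infty$. The same test in \eqref{stat} gives $\bar\eta\equiv\eta_*$. Since $\bar D\bar\theta\ge0$, taking $v=\bar\theta$ in (S2) yields
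\[
\frac{\alpha_0(\eta(t,0))}2\,\frac d{dt}|\theta-\bar\theta|_{L^2}^2\le M\osc_x\alpha(\eta)+C|\eta_x|_{L^2}|\theta_t|_{L^2}.
\]
The right-hand side is integrable on $(1,\infty)$. So $|\theta(t)-\bar\theta|_{L^2}$ has a limit, which must be $0$.

\smallskip
In all cases the solution converges in $C[0,L]\times L^2(\Omega)$ to a steady state. Each of $\frac12|\eta_x|_{L^2}^2$, $\int G(\eta)$ and $\Phi_\gamma(\alpha(\eta);\theta)$ is lower semicontinuous under this convergence. By the last assertion of Lemma \ref{omega}, each of them converges to its value at the limit. This gives the convergence of the energy, and of $\eta(t)$ in $H^1(\Omega)$. \qed

\subsection{Proof of Main Theorem 2}

Take $\Omega$ and $\gamma$ from Theorems \ref{T1} and \ref{T2}, with $\kappa$ small. For a solution to (RS), put
\[
\J(t):=F(\eta(t),m_{c(t)})-\E_*,\qquad V(t):=|\eta_t(t)|_{L^2}+|c'(t)| .
\]

\begin{lem}\label{flow}
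The system (RS) has a unique solution, up to the first time at which $\max_i|c_i|=2\kappa$. Both $c$ and $\J$ depend continuously on $c(0)$, locally uniformly in time. We have $|\eta_t|_{L^\infty}+|c'|\le C$. The pair $[\eta,\theta_c]$ stays in $D_0$ and satisfies (S1), (S2) and \eqref{id}. Finally, $\J\ge f(c)$ for all $t$, and for a.e.\ $t$,
\begin{equation}\label{grad}
V^2\le-C\J',\qquad\J-f(c)\le CV^2,\qquad|\nabla f(c)|+|\eta-\eta[m_c]|_{H^1}\le CV .
\end{equation}
\end{lem}

\begin{proof}
For a given continuous $c(\cdot)$, the first equation of (RS) is a monotone parabolic equation. It has a unique solution, and $0\le\eta\le1$. Two such solutions satisfy
\begin{equation}\label{stab}
|\eta-\tilde\eta|_{C([0,T];L^2)\cap L^2(0,T;H^1)}\le C\bigl(|\eta(0)-\tilde\eta(0)|_{L^2}+|c-\tilde c|_{L^2(0,T)}\bigr).
\end{equation}
By Theorem \ref{T2}\,(I), the value of $c'$ prescribed by (RS) is a bounded Lipschitz function of $[\eta,c]\in H^1\times\R^3$, for $0\le\eta\le1$. The contraction principle and Gronwall's lemma give existence, uniqueness, and continuous dependence in $L^2\times\R^3$.

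Let $U:=\alpha'(1)(-\Delta+g_0)^{-1}\delta_S$, which is nonnegative and bounded. Consider two solutions of the first equation whose densities differ by at most a constant $k$. Testing their difference with $[\pm(\eta-\tilde\eta)-kU]^+$ shows that the bound $|\eta-\tilde\eta|\le kU$ is preserved in time. The same test proves this bound for two stationary solutions. We use this twice.

First, comparison with $\eta[m^0]$ gives $|\eta(t)-\eta[m^0]|_{L^\infty}\le C\kappa$. By Theorems \ref{T1}\,(I) and \ref{T2}\,(I), it follows that $|c'|\le C\kappa$.

Second, extend $[\eta,c]$ to $t<0$ by its initial value. The extension still solves the first equation. Comparison with its time translates gives $|\eta_t|_{L^\infty}\le C\kappa$, and \eqref{stab} gives $\eta_t\in L^2(0,T;H^1)$. We may therefore differentiate $F(\eta,m_c)$ in time. This proves \eqref{id} and the first inequality in \eqref{grad}.

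By (E2), $\eta(t)$ is bounded in $C^{1,1/2}_{\rm pw}$, uniformly in $t$, $c(0)$ and $\kappa$. This implies the continuous dependence of $\J$. By interpolation, it also implies that $\eta(t)\to\eta[m^0]$ in $C^1_{\rm pw}$ as $\kappa\to0$, uniformly in $t$ and $c(0)$. Since rigidity is an open condition, the triple $[\eta,\sum_i\rho_i(c_i),\alpha_0(\eta)\partial_t\theta_c]$ is rigid for small $\kappa$. The equations for $c_i'$ are exactly \eqref{bal}, so Lemma \ref{cal} gives (S2). The first equation of (RS) is (S1). Also $0\le\theta_c\le c_*+\tau_*/2\le|\gamma|_{L^\infty}$.

Finally, let $w:=\eta-\eta[m_c]$. Subtracting the stationary equation and testing with $w$ gives $|w|_{H^1}\le C|\eta_t|_{L^2}$. By convexity, $0\le\J-f(c)\le-\int_\Omega\eta_tw\,dx$. The equations for $c_i'$ give $|\nabla f(c)|\le C(|c'|+|w|_{H^1})$. This completes \eqref{grad}.
\end{proof}

\begin{lem}\label{land}
We have $\phi\ge0$. The set of critical points of $f$ in $Q$ is the arc
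\[
Z:=\{(s,\zeta(s,0),0):|s|\le\xi\},
\]
which lies in the interior of $Q$.
\end{lem}

\begin{proof}
Put $u:=[|s|-\xi]^+$. By \eqref{p0} and the choice of $y_*$,
\[
\phi\ge\varpi u^2-Cuy^2+\tfrac12\eps y^2\ge\bigl(\tfrac12\eps-Cy^2/\varpi\bigr)y^2\ge0 .
\]

Critical points of $f$ in $Q$ correspond to those of $\phi$. For $y=0$, these are the points with $W'(s)=0$. Suppose that $y\ne0$ and $\phi_s(s,y)=0$. One of $B_\pm$ vanishes near $y$. Assume that it is $B_-$; the other case is symmetric.

If $s\ge-\xi$, then $W'(s)\ge0$, and \eqref{ps} gives $B_+(y)\le C\varpi y^2$. By (Fact 3), $|B_+'(y)|\le C\varpi^{1/2}|y|$. If $s<-\xi$, then \eqref{ps} gives $|\xi+s|\le Cy^2/\varpi\le C\kappa\varpi$. In both cases \eqref{py} yields
\[
\phi_y=2\eps y+O(\kappa\varpi^{1/2}|y|).
\]
This is nonzero for small $\kappa$, since $\eps=\kappa\varpi^{1/4}$.
\end{proof}

\noindent{\bf Proof of Main Theorem 2.}
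\emph{Step 1: a solution that stays near $Z$.}
Let $y_n:=4^{-n}$, and let $n_0$ be large, depending on $\kappa$. For $|\varsigma|\le y_{n_0}$, solve (RS) with
\[
c(0)=\bigl(0,\ \zeta(0,y_{n_0})+\varsigma,\ y_{n_0}\bigr).
\]
Since $B_\pm(y_{n_0})=0$ and $f_{22}\le-b/2$,
\begin{equation}\label{init}
\J(0)=f(c(0))\le2\eps y_{n_0}^2-\tfrac14b\varsigma^2 .
\end{equation}
Let $O_\pm$ be the set of those $\varsigma$ for which there is $t\ge0$ with
\[
c([0,t])\subset\operatorname{int}Q,\qquad\J(t)<0,\qquad\pm\bigl(c_2-\zeta(c_1,c_3)\bigr)(t)>0 .
\]
These sets are relatively open by Lemma \ref{flow}, and $\pm y_{n_0}\in O_\pm$ by \eqref{init}. They are disjoint: $\J$ is nonincreasing, and $\J\ge\phi\ge0$ whenever $c$ lies on the graph of $\zeta$. By connectedness, some $\varsigma$ belongs to neither set. We fix this $\varsigma$. Then $\J\ge0$ as long as $c$ stays in $\operatorname{int}Q$.

Choose $r_2>0$, independent of $n_0$, such that the closed $2r_2$-neighborhood of $Z$ lies in $\operatorname{int}Q$. By Lemma \ref{land}, $|\nabla f|\ge k>0$ on the region $r_2\le\operatorname{dist}(\cdot,Z)\le2r_2$. In this region \eqref{grad} gives $-\J'\ge k|c'|/C$. Crossing it therefore costs at least $kr_2/C$ of energy. For large $n_0$, this exceeds $2\eps y_{n_0}^2$, and $\operatorname{dist}(c(0),Z)<r_2$. So $c$ never leaves $\operatorname{int}Q$.

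Thus $[\eta,\theta_c]$ is a global energy-dissipative solution, $\J\ge0$, and $V\in L^2(0,\infty)$. The functions $|\nabla f(c)|$ and $|\eta-\eta[m_c]|_{L^2}$ are uniformly continuous in time, and square integrable by \eqref{grad}. Hence
\begin{equation}\label{attr}
\operatorname{dist}(c(t),Z)\to0,\qquad|\eta(t)-\eta[m_{c(t)}]|_{L^2}\to0\qquad\text{as }t\to\infty .
\end{equation}

\smallskip
\emph{Step 2: the solution oscillates.}
Write $s:=c_1$ and $y:=c_3$. Theorem \ref{T2}\,(II) gives $|c_2-\zeta(s,y)|\le2|f_2(c)|/b$. Together with \eqref{grad} and the concavity of $f$ in $c_2$, this yields
\begin{equation}\label{red}
|\J-\phi(s,y)|\le CV^2,\qquad|\phi_s(s,y)|\le CV\qquad\text{for a.e.\ }t .
\end{equation}
By \eqref{attr}, $y(t)\to0$. For $n\ge n_0$, let $t_n$ be the first time at which $y=y_n$. We prove by induction that
\begin{equation}\label{ind}
\J(t_n)\le48\,\eps y_n^2 .
\end{equation}
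For $n=n_0$ this follows from \eqref{init}. Assume it for some $n$, and let $I\subset[1,4]$ be an interval. Let $\mathcal T$ be the set of $t\in[t_n,t_{n+1}]$ with $y(t)\in y_{n+1}I$. Then
\[
\int_{\mathcal T}|y'|\,dt\ge|I|\,y_{n+1},\qquad\int_{\mathcal T}V|y'|\,dt\le\int_{t_n}^\infty V^2dt\le C\J(t_n).
\]
So there is a time in $\mathcal T$ at which \eqref{red} holds and
\begin{equation}\label{slow}
V\le C\eps y_n/|I| .
\end{equation}

First take $I=[1,2]$. At the corresponding time, $B_\pm(y)=0$. By \eqref{ps}, \eqref{red} and \eqref{slow}, $|W'(s)|\le C\eps y_n$. Hence $W(s)=W'(s)^2/(4\varpi)\le C\eps^2y_n^2/\varpi$. From \eqref{p0} and \eqref{red} we obtain
\[
\J(t_{n+1})\le\bigl(2+C\eps/\varpi\bigr)\eps y_n^2\le3\eps y_n^2=48\,\eps y_{n+1}^2,
\]
because $\eps/\varpi\to0$ as $\kappa\to0$. This proves \eqref{ind} for all $n\ge n_0$.

Next take for $I$ a fixed compact interval on which $B_+>0$. At the corresponding time, $B_+(y)\ge y_n^2/C$ and $B_-(y)=0$. By \eqref{p0} and \eqref{red}--\eqref{slow},
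\[
(\xi+s)B_+(y)\le\phi(s,y)\le\J(t_n)+CV^2\le C\eps y_n^2 .
\]
Therefore $s\le-\xi+C\eps\le-\xi/2$, because $\eps/\xi\to0$ as $\kappa\to0$. Using $B_-$ instead, we find a time in $[t_n,t_{n+1}]$ at which $s\ge\xi/2$. As $c'$ is bounded, this forces $t_n\to\infty$, and
\[
\liminf_{t\to\infty}c_1(t)\le-\xi/2<\xi/2\le\limsup_{t\to\infty}c_1(t).
\]

By \eqref{attr}, the limit points of $c(t)$ form a nondegenerate subarc $Z'$ of $Z$, and
\[
\omega_\infty(\eta,\theta_c)=\{[\eta[m_{\bar c}],\theta_{\bar c}]:\bar c\in Z'\}.
\]
Each of these pairs comes from a constant solution of (RS), so it is a steady state by Lemma \ref{flow}. Different points $\bar c\in Z'$ give different $\theta_{\bar c}$. They also give different $\eta[m_{\bar c}]$, since the normal derivative of this function jumps across $\Sigma_1$ by $\alpha'(\eta[m_{\bar c}])(c_*+\bar c_1)$, and $\alpha'(\eta[m_{\bar c}])>0$ there. Hence neither component converges. \qed

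\begin{thebibliography}{99}\small

\bibitem{AFP}
Ambrosio, L.; Fusco, N.; Pallara, D.
{\em Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{ABCM}
Andreu, F.; Ballester, C.; Caselles, V.; Maz\'on, J.~M.
The Dirichlet problem for the total variation flow.
{\em J. Funct. Anal.}, {\bf 180}:347--403, 2001.

\bibitem{GKKOSU}
Giga, Y.; Kubo, A.; Kuroda, H.; Okamoto, J.; Sakakibara, K.; Uesaka, M.
Fractional time differential equations as a singular limit of the Kobayashi--Warren--Carter system.
arXiv:2306.15235.

\bibitem{KWC}
Kobayashi, R.; Warren, J.~A.; Carter, W.~C.
A continuum model of grain boundaries.
{\em Phys. D}, {\bf 140}:141--150, 2000.

\bibitem{Mat}
Matano, H.
Convergence of solutions of one-dimensional semilinear parabolic equations.
{\em J. Math. Kyoto Univ.}, {\bf 18}:221--227, 1978.

\bibitem{MzS}
Mizuno, D.; Shirakawa, K.
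Well-posedness of parabolic KWC-systems with variable-dependent mobilities.
arXiv:2512.06723.

\bibitem{MS}
Moll, S.; Shirakawa, K.
Existence of solutions to the Kobayashi--Warren--Carter system.
{\em Calc. Var. Partial Differential Equations}, {\bf 51}:621--656, 2014.

\bibitem{MSW17}
Moll, S.; Shirakawa, K.; Watanabe, H.
Energy dissipative solutions to the Kobayashi--Warren--Carter system.
{\em Nonlinearity}, {\bf 30}:2752--2784, 2017.

\bibitem{MSW}
Moll, S.; Shirakawa, K.; Watanabe, H.
Kobayashi--Warren--Carter type systems with nonhomogeneous Dirichlet boundary data for crystalline orientation.
{\em Nonlinear Anal.}, {\bf 217}, 2022. arXiv:2105.09517.

\bibitem{NS}
Nakayashiki, R.; Shirakawa, K.
Kobayashi--Warren--Carter system of singular type under dynamic boundary condition.
{\em Discrete Contin. Dyn. Syst. Ser. S}, {\bf 16}, 2023. arXiv:2308.08770.

\bibitem{PdM}
Palis, J.; de Melo, W.
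{\em Geometric Theory of Dynamical Systems}.
Springer, 1982.

\bibitem{PR}
Pol\'a\v cik, P.; Rybakowski, K.~P.
Nonconvergent bounded trajectories in semilinear heat equations.
{\em J. Differential Equations}, {\bf 124}:472--494, 1996.

\bibitem{Simon}
Simon, L.
Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.
{\em Ann. of Math.}, {\bf 118}:525--571, 1983.

\bibitem{Tro}
Troianiello, G.~M.
{\em Elliptic Differential Equations and Obstacle Problems}.
Plenum Press, 1987.

\bibitem{Waz}
Wa\.zewski, T.
Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires.
{\em Ann. Soc. Polon. Math.}, {\bf 20}:279--313, 1947.

\bibitem{Z}
Zelenyak, T.~I.
Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable.
{\em Differential Equations}, {\bf 4}:17--22, 1968.

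\end{thebibliography}
\end{document}
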